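\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
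\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A Satake isomorphism for Hecke operators in bivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $G$ be a split reductive group over a local field $F$ of residue characteristic $p$, and let $K$ be a hyperspecial subgroup. The analytic Hecke operators of Mesland and \c{S}eng\"un come from the equivariant $KK$-endomorphism ring of $C_0(G(F)/K)$, which is larger than the double-coset Hecke ring. For every very good prime $\ell\neq p$, we prove that the quotient of this ring seen by $\ell$-adic $K$-theory is the ring of invariant functions on the principal component of the moduli space of Langlands parameters. The classical Satake isomorphism is the restriction to unramified parameters. For $\GL_n$ we obtain all tame parameters over $\Z[1/p]$, and we lift their functions to a commutative subring of the $KK$-ring. We conclude that the $KK$-groups of arithmetic groups are modules over these rings of functions, and that after a correction of the operators they are modules over the double-coset ring.
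\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be an arithmetic subgroup of a reductive group $\mathbf G$ over a number field $k$, and let $B$ be a $C^*$-algebra with an action of $\mathbf G(k)$. Mesland and \c{S}eng\"un \cite{MS1} attached to each double coset of $\Gamma$ an analytic Hecke operator $[T_g]\in KK_0(B\rtimes_r\Gamma,B\rtimes_r\Gamma)$. They asked which automorphic objects these operators see, and in \cite{MS2} they set out to make the $KK$-groups into modules over Shimura's double-coset ring. In cohomology, Hecke operators are linked to arithmetic by the Satake isomorphism, which turns eigenvalues into unramified Langlands parameters. In this paper we prove the Satake isomorphism for $K$-theory.

The ring to be computed is not Shimura's. When two Hecke correspondences are composed, finite coverings appear. Cohomology records the degree of such a covering, whereas $K$-theory records its permutation representation. The product formula of \cite{MS2} therefore needs to be amended (Remark \ref{rem:product}), and operators twisted by representations must be allowed. We find that the additional operators have a meaning on the Galois side: they measure tame inertia.

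In Section \ref{sec:ring} we describe the ring
\[\cH=KK_0^{G(F)}\bigl(C_0(G(F)/K),C_0(G(F)/K)\bigr)=\bigoplus_{KgK}R(K\cap gKg^{-1})\]
for a split reductive group $G$ over a local field $F$, with $K$ hyperspecial. Taking ranks of representations maps it onto the double-coset ring $\Z[K,G(F)]$. For a prime $\ell$ different from the residue characteristic $p$, we restrict all characters to elements of $\ell$-power order and extend scalars to a suitable $\ell$-adic ring $\Lambda$. The resulting ring $\cH_\ell$ is the one which acts on the $\ell$-adic $K$-theory of arithmetic manifolds.

Sections \ref{sec:fixed} and \ref{sec:satake} contain the main result. Let $q$ be the order of the residue field, and let
\[\Par=\{(\phi,\sigma)\in\hG\times\hG:\ \phi^{-1}\sigma\phi=\sigma^q\}\]
be the scheme of tame Langlands parameters. Write $\Par_\ell$ for the part on which $\sigma$ is unipotent modulo $\ell$. Theorem \ref{thm:main} says that for every split $G$, every $q$ and every very good prime $\ell\neq p$ there is a ring isomorphism $\cS$ making the diagram
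\begin{equation}\label{eq:square}
\xymatrix{\cH_\ell\ar[r]^-{\cS}_-{\sim}\ar[d]_{\rk}&\cO(\Par_\ell)^{\hG}\ar[d]^{\sigma=1}\\
\Z[K,G(F)]\otimes\Lambda\ar[r]_-{\sim}&\cO(\hG)^{\hG}}
\end{equation}
commute. The lower arrow is the classical Satake isomorphism. The content of the theorem is integral: after inverting $\ell$ both rings break into products of classical Hecke algebras, and the assertion is that the congruences between the factors are the same. We prove this by writing the transform of each twisted Hecke operator as a Lefschetz trace on a derived Springer fibre for $\hG$.

In Section \ref{sec:gl} we obtain more for $\GL_n$. The minuscule operators $T_i(f)$, twisted by Brauer lifts $f$, commute in $\cH$ itself. They generate a ring $\cC$ with
\[\cC[1/p]\simeq\cO(\Par)^{\GL_n},\qquad \sum_{i=0}^n(-1)^iT_i(\St_i)X^i\longleftrightarrow\det(1-X\phi).\]
Here no prime other than $p$ is excluded. The Steinberg character $\St_i$ of $\GL_i(\F_q)$ replaces its degree $q^{i(i-1)/2}$ in the usual Hecke polynomial. By the theorem of Helm and Moss \cite{HM}, the ring on the right is also, $\ell$-adically, the depth zero Bernstein centre of $\GL_n(F)$.

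In Section \ref{sec:arith} we return to arithmetic groups. At places of type $\GL_n$, the ring $\cC$ acts on all $KK$-groups of the crossed products, for every $B$, and so does Shimura's ring. At other split places the same holds for $\cO(\Par_\ell)^{\hG}$ on the $\ell$-adic $\gamma$-part, when $\Gamma$ is torsion-free. Non-split places, and primes that are not very good for groups other than $\GL_n$, are not treated.

The closest earlier work concerns other coefficients or other base fields. The cohomological analogue of $\cH_\ell$ is Venkatesh's derived Hecke algebra. He proved a Satake isomorphism for it when $q=1$ in the coefficients and $\ell$ is prime to the order of the Weyl group \cite{Ve}, and Gehrmann \cite{Ge} proved graded commutativity under assumptions on the coefficients. Our restriction to fixed points follows the Brauer homomorphism of Treumann and Venkatesh \cite{TV}. The summand of the trivial double coset is a Brauer character ring, whose relation with the dual side is studied in \cite{BK,LS}, and parameters with regular inertia were used by Helm \cite{He}. Over $\C$, a geometric Satake equivalence for $K$-theory is conjectured for simply-laced groups, with partial results in \cite{BFM,CK,De}. Our theorem is what one would expect from a trace of Frobenius, in the sense of \cite{Zh}, on an integral form of that conjecture. The proof does not use it.

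\subsection*{Set-up and notation}
The field $F$ is non-archimedean local, with integers $\oo$, uniformizer $\varpi$ and residue field $\F_q$ of characteristic $p$. The group $G$ is split connected reductive over $\oo$, with split maximal torus $T$, Weyl group $W$, roots $\Phi\supset\Phi^+$, and character and cocharacter lattices $X^*$ and $X_*$. For $\mu\in X_*$ we write $L_\mu$ for its centralizer and $W_\mu$ for its stabilizer. The letter $\lambda$ always denotes a dominant cocharacter. The dual group $\hG$ has maximal torus $\hT$, with $X^*(\hT)=X_*$, and Levi subgroups $\hL_\mu$. We identify $\overline\F_q^\times$ with the complex roots of unity of order prime to $p$. An $\ell$-element is an element of $\ell$-power order. All $C^*$-algebras are separable, and crossed products may be taken either all reduced or all full.

\section{The Hecke ring of $KK$-theory}\label{sec:ring}

In this section $\cG$ is a second countable totally disconnected group, $K$ is a compact open subgroup and $\cX=\cG/K$. We put
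\[\cH(\cG,K):=KK_0^{\cG}(C_0(\cX),C_0(\cX)).\]

\subsection{Hecke bundles}
A \emph{Hecke bundle} is a $\cG$-equivariant family $V=(V_{x,y})$ of finite-dimensional Hilbert spaces on $\cX\times\cX$, supported on finitely many orbits. Such bundles form a tensor category under convolution, see \cite{AV}. The sections of $V$ complete to a $C^*$-module over $C_0(\cX)$, acting through $y$. The action of $C_0(\cX)$ through $x$ is by compact operators, so $V$ has a class in $\cH(\cG,K)$. Its \emph{kernel} is the function
\[a(g;x,y)=\tr(g\mid V_{x,y}),\qquad g\in\cG,\quad x,y\in\cX^g.\]

\begin{proposition}\label{prop:ring}
The classes of Hecke bundles give an isomorphism $\bigoplus_{KgK}R(K\cap gKg^{-1})\simeq\cH(\cG,K)$. An element is determined by its kernel, and the Kasparov product is
\begin{equation}\label{eq:conv}
(ab)(g;x,z)=\sum_{y\in\cX^g}a(g;x,y)\,b(g;y,z).
\end{equation}
\end{proposition}

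\begin{proof}
Induction from an open subgroup is left adjoint to restriction \cite[Section 3.2]{MN}. Hence $\cH(\cG,K)=K_0^K(C_0(\cX))$, which is the sum of the representation rings of the stabilizers of the $K$-orbits. The class of $V$ corresponds to $(V_{K,y})_y$. The operators of our Kasparov modules are zero, so their product is the interior tensor product. This is the module of the bundle $\bigoplus_yV_{x,y}\otimes V'_{y,z}$. Only summands with $gy=y$ contribute to the trace of $g$.
\end{proof}

Setting $g=1$ gives a surjective ring homomorphism $\rk:\cH(\cG,K)\to\Z[K,\cG]$ onto the double-coset ring.

\subsection{Crossed products}
Let $S\to\cG$ be a homomorphism from a countable group that has finitely many orbits on $\cX$, with stabilizers $\Gamma_1,\dots,\Gamma_h$. For an $S$-$C^*$-algebra $B$ put $\cA(B)=\bigoplus_iB\rtimes\Gamma_i$. This algebra is Morita equivalent to $(C_0(\cX)\otimes B)\rtimes S$.

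\begin{proposition}\label{prop:descent}
There is a ring homomorphism $\cH(\cG,K)\to KK_0(\cA(B),\cA(B))$. The class in $KK_*(\cA(B),\cA(B'))$ induced by any element of $KK^S_*(B,B')$ intertwines the homomorphisms for $B$ and $B'$.
\end{proposition}

\begin{proof}
Restrict to $S$, tensor with $B$ and apply Kasparov's descent \cite{Ka}. Each step preserves products. The second statement is the commutativity of the exterior product.
\end{proof}

The trivial line bundle on a $\cG$-orbit descends to the module of $B$-valued functions on the double cosets $\Gamma_ig\Gamma_j$ lying in that orbit. This is the description of the analytic Hecke operators in \cite[Section 4]{MS2}.

\begin{remark}\label{rem:product}
For $\PGL_3(F)$, the trivial bundles on the two minuscule orbits satisfy $T_1T_2=T'+[\C[\mathbf P^2(\F_q)]]$. Here $T'$ is the trivial bundle on a third orbit, and the last term is supported on the diagonal. Shimura's rule has $q^2+q+1$ in its place. The difference can survive descent: for a congruence subgroup $\Gamma\subset\PGL_3(\Z)$ of level prime to $p$, it does not annihilate the Kazhdan projection in $K_0(C^*(\Gamma))$. The decomposition in \cite[Lemma 4.6]{MS2} holds for right $\Gamma$-sets but not for two-sided ones, and we do not use \cite[Theorem 4.8]{MS2}.
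\end{remark}

\section{Fixed points and Langlands parameters}\label{sec:fixed}

From now on $K=G(\oo)$, $\cX=G(F)/K$ and $\cH=\cH(G(F),K)$. In this section and the next, $\ell\neq p$ is a \emph{very good} prime. This means that $\ell$ is good for $G$ and does not divide $n+1$ for any factor of type $A_n$. Let $\Lambda$ be the ring of integers in a finite extension of the fraction field of the Witt vectors of $\overline\F_\ell$, with a chosen square root $q^{1/2}\in\Lambda$. Let $\Omega$ be an algebraic closure of that field, and fix an embedding $\overline{\mathbf Q}\subset\Omega$.

\subsection{The $\ell$-adic Hecke ring}
By \eqref{eq:conv}, the kernels that vanish whenever $g$ is an $\ell$-element form an ideal $I_\ell$. We define
\[\cH_\ell:=\Lambda\otimes_\Z(\cH/I_\ell).\]
The stabilizer $K_\lambda$ of $(K,\lambda(\varpi)K)$ is an extension of $L_\lambda(\F_q)$ by a pro-$p$ group. The two groups therefore have the same classes of $p$-regular elements and the same Brauer characters. Virtual Brauer characters are exactly the restrictions of virtual ordinary characters to these elements \cite[Chapters 16 and 18]{Se}. Thus
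\[\cH_\ell=\bigoplus_\lambda R_\lambda,\]
where $R_\lambda$ is obtained by restricting the character ring of $L_\lambda(\F_q)$ to $\ell$-elements and tensoring with $\Lambda$. By Atiyah's theorem \cite{At} this is $K^0(BL_\lambda(\F_q);\Lambda)$. We write $T_\lambda(f)$ for $f\in R_\lambda$ regarded as an element of $\cH_\ell$.

The algebra $R_\lambda$ is finite, free and reduced over $\Lambda$, and $R_\lambda\otimes\Omega$ consists of all class functions on $\ell$-elements. It is local with residue field $\overline\F_\ell$, since all values of an element are congruent to its value at $1$.

\subsection{Semisimple classes}
Equip the coroot lattice of each simple factor with the invariant form for which short coroots have square length $2$. Put any unimodular form on the cocharacters of the radical. As $\ell$ is very good, this gives a $W$-equivariant isomorphism $X_*\otimes\Z_\ell\simeq X^*\otimes\Z_\ell$ taking each $\alpha^\vee$ to a unit multiple of $\alpha$. We obtain a $W$-equivariant isomorphism
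\[T(\overline\F_q)[\ell^\infty]\to\hT(\Omega)[\ell^\infty],\quad t\mapsto\hat t,\qquad\text{with}\quad\alpha(t)=1\iff\alpha^\vee(\hat t)=1.\]
The fundamental groups of the derived groups of $G$, of $\hG$ and of their Levi subgroups have order prime to $\ell$. Centralizers of $\ell$-elements in all these groups are therefore connected \cite[II.4]{SS}.

Let $\cT$ be a set of representatives for the $W$-orbits in $T(\overline\F_q)[\ell^\infty]$ that are stable under $t\mapsto t^q$. For $t\in\cT$ put $\Phi_t=\{\alpha:\alpha(t)=1\}$ and $\Phi_t^+=\Phi_t\cap\Phi^+$, and let $\rho_t$ be the half sum of $\Phi_t^+$. The stabilizer $W_t$ of $t$ is the Weyl group of $\Phi_t$. So there is a unique $w=w_t\in W$ with $w(t^q)=t$ and $w\Phi_t^+=\Phi_t^+$. Let $\Sigma_t$ be the set of $\Phi_t^+$-dominant cocharacters fixed by $w$.

For $v\in W$, the orbit $W_\lambda v^{-1}t$ determines, and is determined by, the orbit $W_tv\lambda$. It is stable under $q$-th powers exactly when $w$ fixes the $\Phi_t^+$-dominant member of $W_tv\lambda$. By Lang's theorem, the classes of $\ell$-elements of $L_\lambda(\F_q)$ are thus indexed by the pairs
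\[(t,\mu),\qquad t\in\cT,\quad\mu\in\Sigma_t\cap W\lambda.\]
We write $f(t,\mu)$ for the values of $f\in R_\lambda$. If $\mu=v\lambda$, the same pair defines the point $v^{-1}\hat t$ of
\[\cc_\lambda:=\operatorname{Spec}\Lambda[X_*]^{W_\lambda},\]
which is the adjoint quotient of $\hL_\lambda$ over $\Lambda$ \cite{Le}.

\begin{lemma}\label{lem:R}
Evaluation at these points is a surjection $\cO(\cc_\lambda)\to R_\lambda$.
\end{lemma}

\begin{proof}
Let $G'\to G$ be the isogeny from the product of the radical with the simply connected cover of the derived group. Its degree is prime to $\ell$. Let $L'$ and $T'$ be the preimages of $L_\lambda$ and $T$. Algebraic representations of $L_\lambda$ give Brauer characters of $L_\lambda(\F_q)$. Conversely, by Steinberg's restriction theorem \cite[Section 13]{St2}, every Brauer character of $L'(\F_q)$ comes from an algebraic representation of $L'$. So $R_\lambda$ lies between the images of $\Lambda[X^*]^{W_\lambda}$ and $\Lambda[X^*(T')]^{W_\lambda}$ in the functions on pairs $(t,\mu)$.

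These two rings and $\Lambda[X_*]^{W_\lambda}$ have the same completion at the identity of the special fibre, namely $\Lambda[[X^*\otimes\Z_\ell]]^{W_\lambda}$. Their images are finite local $\Lambda$-algebras, so they depend only on this completion.
\end{proof}

For $t\in\cT$ choose an $\ell$-element $s\in K$ whose reduction lies in the class of $t$. Its centralizer $H_t$ is a connected reductive group over $\oo$. The based root datum of $H_t$ is given by $X_*$ and $\Phi_t^+$, and Frobenius acts on it through a generator of $\langle w_t\rangle$. By the Cartan decomposition, $\Z[H_t(\oo),H_t(F)]$ has a basis of double cosets $1_\mu$ with $\mu\in\Sigma_t$.

\begin{proposition}\label{prop:fixed}
Evaluating kernels at the elements $s$ gives a ring isomorphism
\[\cH_\ell\otimes_\Lambda\Omega\xrightarrow{\sim}\prod_{t\in\cT}\Z[H_t(\oo),H_t(F)]\otimes\Omega,\qquad T_\lambda(f)\mapsto\Bigl(\sum_{\mu\in\Sigma_t\cap W\lambda}f(t,\mu)1_\mu\Bigr)_t.\]
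\end{proposition}

\begin{proof}
We first show that $\cX^s=H_t(F)/H_t(\oo)$, as in \cite[Proposition 7.1]{Ko}. Suppose that $s'=g^{-1}sg\in K$. Invariant functions take the same values on $s$ and $s'$, so their reductions are conjugate over $\overline\F_q$. By Lang's theorem they are conjugate in $G(\F_q)$. The kernel of reduction is pro-$p$, so $s$ and $s'$ are conjugate in $K$. Thus $g\in H_t(F)K$.

By \eqref{eq:conv}, the map $a\mapsto a(s;\cdot,\cdot)$ is now a homomorphism to the Hecke algebra of $H_t$. A cocharacter $\mu=v\lambda\in\Sigma_t$ of $H_t$ is defined over $\oo$ and is $K$-conjugate to $\lambda$. Such a conjugation carries $s$ to an element of $L_\lambda(\oo)$ in the class of $v^{-1}t$. This proves the formula. Both sides have bases indexed by the pairs $(t,\mu)$, and the formula matches them.
\end{proof}

\subsection{Langlands parameters}
The scheme $\Par$ of the introduction is flat over $\Z[1/p]$, with reduced generic fibre \cite[Section 2]{DHKM}. The element $\phi$ is the image of a geometric Frobenius, and $\sigma$ is the image of a generator of tame inertia. Since $\sigma$ is conjugate to $\sigma^q$, its semisimple part $\sigma_{ss}$ has finite order prime to $p$, and only finitely many classes occur. Let $\Par_\ell$ be the open and closed subscheme of $\Par_\Lambda$ on whose special fibre $\sigma$ is unipotent. Its $\Omega$-points are those for which $\sigma_{ss}$ is an $\ell$-element. Put
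\[\cZ_\ell:=\cO(\Par_\ell)^{\hG}.\]
A function on $\Par_\ell$ is determined by its values on $\Omega$-points, and its invariance can be tested there.

Let $\hH_t\subset\hG_\Omega$ be the centralizer of $\hat t$. It has roots $\Phi_t^\vee$, so it is the dual group of $H_t$. The set $C_t=\{\phi:\phi^{-1}\hat t\phi=\hat t^{\,q}\}$ is a coset of $\hH_t$ in its normalizer.

\begin{lemma}\label{lem:ss}
An invariant function $h$ on $\Par_\Omega$ satisfies $h(\phi,\sigma)=h(\phi,\sigma_{ss})$. Hence restriction embeds $\cZ_\ell\otimes\Omega$ in $\prod_t\cO(C_t)^{\hH_t}$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{ss}\exp N$ and choose $j\geq1$ with $\sigma_{ss}^{q^j}=\sigma_{ss}$. Conjugation by $\phi^j$ shows that the polynomial $z\mapsto h(\phi,\sigma_{ss}\exp zN)$ is invariant under $z\mapsto q^jz$. It is therefore constant.
\end{proof}

\section{The Satake isomorphism}\label{sec:satake}

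To compare the two sides we need a base point in each coset $C_t$, and these points must be compatible modulo $\ell$. We obtain them from a single integral family of parameters. We then construct the transforms of the operators $T_\lambda(f)$ as integral functions on $\Par_\ell$.

\subsection{Regular parameters}
Let $\hP_\mu\supset\hL_\mu$ be the parabolic subgroup whose roots are the $\alpha^\vee$ with $\langle\alpha,\mu\rangle\leq0$. The character $\mu$ of $\hT$ extends to $\hP_\mu$. Put
\[\widetilde G_\lambda=\{(\sigma,y)\in\hG\times\hG/\hP_\lambda:\ \sigma y=y\}.\]
This is smooth over $\Lambda$ and irreducible. It has a proper projection $\pi:\widetilde G_\lambda\to\hG$, and a map $\chi_\lambda:\widetilde G_\lambda\to\cc_\lambda$ given by the class of $\sigma$ in the Levi quotient of the stabilizer of $y$. We write $\chi=\chi_0:\hG\to\cc_0$. Lemma \ref{lem:R} gives a point $\xi_\lambda\in\cc_\lambda(R_\lambda)$ which is fixed by the $q$-th power map. Restriction of characters makes $R_\lambda$ an $R_0$-algebra.

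\begin{proposition}\label{prop:section}
There is a point $(\phi^r,\sigma^r)\in\Par_\ell(R_0)$ such that $\chi(\sigma^r)=\xi_0$ and the reduction of $\sigma^r$ is regular unipotent. For each $\lambda$ there is a unique $y\in(\hG/\hP_\lambda)(R_\lambda)$ fixed by $\sigma^r$ with $\chi_\lambda(\sigma^r,y)=\xi_\lambda$. The same uniqueness holds at each $\Omega$-point of $R_\lambda$, and $y$ is fixed by $\phi^r$.
\end{proposition}

\begin{proof}
Let $u\in\hG(\overline\F_\ell)$ be regular unipotent. The morphism $\chi$ is smooth at $u$. For the product of a torus and a simply connected group this is Steinberg's theorem \cite[Section 8]{St1}. The general case follows by an isogeny of degree prime to $\ell$, which is \'etale on the groups and, at the identity, on their adjoint quotients. The centralizer of $u$ is smooth because $\ell$ is very good \cite[I.5]{SS}.

As $R_0$ is complete local, $u$ lifts to $\sigma^r\in\hG(R_0)$ with $\chi(\sigma^r)=\xi_0$. Then also $\chi((\sigma^r)^q)=\xi_0$, and $u^q$ is conjugate to $u$. The orbit map of $\sigma^r$, from $\hG_{R_0}$ to the smooth locus of $\chi^{-1}(\xi_0)$, is smooth. Indeed, on the special fibre it is separable with open image. Hensel's lemma now provides $\phi^r$.

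Let $U\subset\hG$ be the open set where $\chi$ is smooth and $\pi$ has finite fibres. It contains $u$ and $u^q$, so it contains $\sigma^r$ and $(\sigma^r)^q$. The morphism
\[(\pi,\chi_\lambda):\pi^{-1}(U)\to U\times_{\cc_0}\cc_\lambda\]
is finite. Its target is smooth over $\cc_\lambda$, hence normal. It is an isomorphism over the strongly regular semisimple locus in characteristic zero, which is dense on both sides. By Zariski's main theorem it is an isomorphism. This gives existence and uniqueness of $y$. The points $((\sigma^r)^q,y)$ and $((\sigma^r)^q,(\phi^r)^{-1}y)$ both lie above $\xi_\lambda$, so they are equal.
\end{proof}

We fix such a point. Conjugate by an element of $\hG(R_\lambda)$ so that $y$ is the base point, and project from $\hP_\lambda$ to $\hL_\lambda$. This produces
\begin{equation}\label{eq:levi}
(\phi_\lambda,\sigma_\lambda)\in\Par_\ell(R_\lambda)\cap\hL_\lambda(R_\lambda)^2,\qquad c_\lambda:=\lambda(\phi_\lambda)\in R_\lambda^\times,
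\end{equation}
where $\sigma_\lambda$ has image $\xi_\lambda$ in $\cc_\lambda$.

\subsection{The Satake transform}
Let $\widehat B_t^-\supset\hT$ be the negative Borel subgroup of $\hH_t$. Regularity is an open condition, so the value of $\sigma^r$ at $t$ is regular. After a conjugation, which we fix, this value is $\hat tu$ with $u\in\widehat B_t^-$ regular unipotent in $\hH_t$. The value of $\phi^r$ lies in $C_t$, and its inverse conjugates $u$ to $u^q$. So it normalizes $\widehat B_t^-$, and we can write it as
\[n\,q^{\rho_t}\,\theta_t,\qquad q^{\rho_t}:=(2\rho_t)(q^{1/2})\in\hT,\]
where $n\in\widehat B_t^-$ is unipotent and $\theta_t\in C_t$ normalizes $\hT$ and $\widehat B_t^-$. The element $\theta_t$ acts on $X_*$ by $w_t$.

Let $\bar u$ be the image of $u$ in the sum of the negative simple root spaces. All its components are non-zero. Both $q^{\rho_t}\theta_t$ and $q^{\rho_t}$ multiply $\bar u$ by $q^{-1}$. Hence $\theta_t$ fixes $\bar u$, and so preserves a pinning of $\hH_t$.

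For $\mu\in W\lambda$, let $y_\mu\in\hG/\hP_\lambda$ be the point with stabilizer $\hP_\mu$. If $\mu\in\Sigma_t$, then $\hat tu$ fixes $y_\mu$. By uniqueness, $y_\mu$ is the value of $y$ at $(t,\mu)$. Therefore
\begin{equation}\label{eq:c}
c_\lambda(t,\mu)=q^{\langle\rho_t,\mu\rangle}\mu(\theta_t).
\end{equation}
For $t=1$ the element $\theta_1$ is central. It lies in $\hT(\Lambda)$, because $q^{\rho_1}\theta_1$ is the value of $\phi_\lambda$ at the identity class when $\lambda$ is regular. Replacing $\phi^r$ by $\theta_1^{-1}\phi^r$, we arrange that $\theta_1=1$.

The classical Satake isomorphism for the unramified group $H_t$ identifies $\Z[H_t(\oo),H_t(F)]\otimes\Omega$ with the invariant functions on $\hH_t\theta_t=C_t$. These functions are determined on $\hT\theta_t$, whose conjugates are dense \cite[Sections 6 and 7]{Bo}. Together with Proposition \ref{prop:fixed}, this defines a ring isomorphism
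\[\cS:\cH_\ell\otimes\Omega\xrightarrow{\sim}\prod_{t\in\cT}\cO(C_t)^{\hH_t}.\]
Macdonald's formula, in the form given in \cite[Section 1.5]{CCH}, says that the transform of $1_\mu$ takes the value $q^{\langle\rho_t,\mu\rangle}M_\mu(a)$ at $a\theta_t$, where $a\in\hT$ and
\begin{equation}\label{eq:mac}
M_\mu(a)=\sum_{\nu\in W_t^w\mu}\nu(a)\,\frac{\det(1-q^{-1}a\theta_t\mid\mathfrak n_\nu)}{\det(1-a\theta_t\mid\mathfrak n_\nu)}.
\end{equation}
Here $W_t^w$ is the centralizer of $w$ in $W_t$, and $\mathfrak n_\nu$ is the sum of the root spaces of $\hH_t$ for the roots $\alpha^\vee$ with $\langle\alpha,\nu\rangle<0$. We have summed over the stabilizer of $\mu$, using the same formula for a Levi subgroup and the zero cocharacter. The formula does not change if the pinned automorphism in the $L$-group is replaced by its inverse.

Fix a $W$-invariant positive definite integral form $(\ ,\ )$ on $X_*$. By the triangularity of the Satake transform,
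\begin{equation}\label{eq:tri}
M_\mu=\sum_{\nu\in W_t^w\mu}\nu+(\text{a combination of characters shorter than }\mu).
\end{equation}

\subsection{Trace functions}
Let $\cL$ be the pullback to $\widetilde G_\lambda$ of the equivariant line bundle on $\hG/\hP_\lambda$ on whose base fibre $\hP_\lambda$ acts by $\lambda^{-1}$. Since $\hG$ is regular, $\cE=R\pi_*\cL$ is an equivariant perfect complex. We denote its derived pullback along a point $\sigma$ by $\cE_\sigma$.

The map $m(\sigma,y)=(\sigma^q,y)$ preserves $\cL$ and covers the $q$-th power map. It therefore induces $m^*:\cE_{\sigma^q}\to\cE_\sigma$. A function $f\in\cO(\cc_\lambda)$ acts on $\cE$ through $\chi_\lambda$. Over the universal point of $\Par_\ell$ we may take the trace of an endomorphism of a perfect complex:
\[\Theta_\lambda(f):=\tr\bigl(\cE_\sigma\xrightarrow{\phi^{-1}}\cE_{\sigma^q}\xrightarrow{m^*}\cE_\sigma\xrightarrow{f}\cE_\sigma\bigr).\]
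Traces commute with base change and the construction is equivariant. So $\Theta_\lambda(f)\in\cZ_\ell$.

\begin{proposition}\label{prop:trace}
Put $d_\mu=\#\{\alpha\in\Phi_t:\langle\alpha,\mu\rangle>0\}$. For $a\in\hT(\Omega)$ we have
\[\Theta_\lambda(f)(a\theta_t,\hat t)=\sum_{\mu\in\Sigma_t\cap W\lambda}f(t,\mu)\,q^{d_\mu}\mu(\theta_t)\,M_\mu(a).\]
In particular $\Theta_\lambda(f)$ depends only on the image of $f$ in $R_\lambda$.
\end{proposition}

\begin{proof}
Put $\phi=a\theta_t$ and $\sigma=\hat t$. The fibres of $\pi$ over $\sigma$ and over $\sigma^q$ are both the smooth variety $Y=(\hG/\hP_\lambda)^\sigma$. Its components are the orbits $Y_\mu=\hH_ty_\mu$, for the $\Phi_t^+$-dominant $\mu\in W\lambda$, and $\dim Y_\mu=d_\mu$.

Identify the tangent spaces of $\hG$ with its Lie algebra $\hat{\mathfrak g}$ by right translation. At $(\sigma,y)$ the image of $d\pi$ is $\hat{\mathfrak p}_y+(1-\Ad\sigma)\hat{\mathfrak g}$, where $\hat{\mathfrak p}_y$ is the Lie algebra of the stabilizer of $y$. Its cokernel is
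\[\hat{\mathfrak g}^\sigma/\hat{\mathfrak p}_y^\sigma=T_yY.\]
The Koszul complex then shows that the $i$-th Tor sheaf of the derived fibre is the bundle $\bigwedge^iT^*Y$. The differential of the $q$-th power map is $1+\Ad\sigma+\dots+\Ad\sigma^{q-1}$, which equals $q$ on $\hat{\mathfrak g}^\sigma$. Hence $m^*$ acts on this bundle by $q^i$.

The function $\chi_\lambda^*f$ is constant on each $Y_\mu$, and $\phi$ preserves $Y_\mu$ exactly when $\mu\in\Sigma_t$. The hypercohomology spectral sequence gives
\[\Theta_\lambda(f)(\phi,\sigma)=\sum_{\mu\in\Sigma_t\cap W\lambda}f(t,\mu)\sum_{i,j}(-1)^{i+j}q^i\tr\bigl(\phi^{-1}\mid H^j(Y_\mu,\textstyle\bigwedge^iT^*Y_\mu\otimes\cL)\bigr).\]

We may assume that $a$ is generic. A power of $\phi$ then acts on $Y_\mu$ as a regular element of $\hT$ in $\hH_t$. So the fixed points of $\phi$ are non-degenerate, and they are the $y_\nu$ with $\nu\in W_t^w\mu$. The cotangent space at $y_\nu$ is $\mathfrak n_\nu$, and $\phi^{-1}$ acts on the fibre of $\cL$ by $\nu(\phi)$. Elements of $W_t^w$ have representatives in $\hH_t$ commuting with $\theta_t$, because $\theta_t$ preserves a pinning. Thus $\nu(\phi)=\nu(a)\mu(\theta_t)$. By the holomorphic Lefschetz formula \cite{AB}, the point $y_\nu$ contributes
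\[\nu(\phi)\,\frac{\det(1-q\phi^{-1}\mid\mathfrak n_\nu)}{\det(1-\phi^{-1}\mid\mathfrak n_\nu)}=q^{d_\mu}\mu(\theta_t)\,\nu(a)\,\frac{\det(1-q^{-1}\phi\mid\mathfrak n_\nu)}{\det(1-\phi\mid\mathfrak n_\nu)}\]
to the inner sum. Now compare with \eqref{eq:mac}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be split reductive and let $\ell\neq p$ be very good. Then $\cS$ restricts to a ring isomorphism
\[\cS:\cH_\ell\xrightarrow{\sim}\cO(\Par_\ell)^{\hG},\]
and the diagram \eqref{eq:square} commutes.
\end{theorem}

\begin{proof}
For $j\geq1$, let $\kappa_j\in R_\lambda$ be the permutation character of $L_\lambda(\F_q)$ on the weight $j$ subspace of $\lambda$ in the Lie algebra of $G$ over $\F_q$. Its value at $(t,\mu)$ is $q$ raised to the number of $\alpha\in\Phi_t$ with $\langle\alpha,\mu\rangle=j$. It is a unit, as $R_\lambda$ is local. We have
\[\prod_j\kappa_j(t,\mu)=q^{d_\mu},\qquad\prod_j\kappa_j(t,\mu)^j=q^{2\langle\rho_t,\mu\rangle}.\]
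Combining this with \eqref{eq:c} and Propositions \ref{prop:fixed} and \ref{prop:trace}, we obtain
\begin{equation}\label{eq:key}
\cS(T_\lambda(f))=\Theta_\lambda\Bigl(f\,c_\lambda^{-1}\prod_j\kappa_j^{j-1}\Bigr).
\end{equation}
The factor multiplying $f$ is a unit of $R_\lambda$. So $\cS(\cH_\ell)=\bigoplus_\lambda\Theta_\lambda(R_\lambda)$ is contained in $\cZ_\ell$. By Lemma \ref{lem:ss} the quotient is a torsion $\Lambda$-module. It remains to show that it is torsion-free.

Let $\mathfrak l$ be the maximal ideal of $\Lambda$. Suppose that $h=\sum_{\lambda'}\Theta_{\lambda'}(f_{\lambda'})$ lies in $\mathfrak l\,\cO(\Par_\ell)$, although not every $f_{\lambda'}$ lies in $\mathfrak lR_{\lambda'}$. Discard the terms with $f_{\lambda'}\in\mathfrak lR_{\lambda'}$, and let $\lambda$ be a longest cocharacter among those remaining. The cocharacter $\eta_\lambda=(\lambda,\cdot)$ of $\hT$ is central in $\hL_\lambda$. So \eqref{eq:levi} gives a point
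\[(\eta_\lambda(Z)\phi_\lambda,\sigma_\lambda)\in\Par_\ell(R_\lambda[Z^{\pm1}]).\]
We claim that the coefficient of $Z^{(\lambda,\lambda)}$ in the value of $h$ at this point is $f_\lambda c_\lambda\prod_j\kappa_j$. This forces $f_\lambda\in\mathfrak lR_\lambda$, which is a contradiction.

The claim can be checked at each $\Omega$-point $(t,\mu)$ of $R_\lambda$. By Lemma \ref{lem:ss} and a conjugation, we may replace our point by $(\eta_\mu(Z)\phi',\hat t)$, where
\[\phi'\in\hL_\mu\cap C_t=(\hL_\mu\cap\hH_t)\theta_t,\qquad\mu(\phi')=c_\lambda(t,\mu).\]
We show that the coefficient equals $f_\lambda(t,\mu)q^{d_\mu}\mu(\phi')$ for every $\phi'$ in this coset. Both expressions are invariant under $\hL_\mu\cap\hH_t$, so we may take $\phi'=a\theta_t$ with $a\in\hT$. By Proposition \ref{prop:trace} and \eqref{eq:tri}, the function $a\mapsto h(a\theta_t,\hat t)$ is a combination of characters $\nu$ no longer than $\mu$. Such a character contributes the power $Z^{(\mu,\nu)}$, and $(\mu,\nu)=(\lambda,\lambda)$ only if $\nu=\mu$. By \eqref{eq:tri} again, $\mu$ occurs only in the term $M_\mu$ of $\Theta_\lambda(f_\lambda)$, and its coefficient is $f_\lambda(t,\mu)q^{d_\mu}\mu(\theta_t)$. This proves the claim.

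Finally, \eqref{eq:square} commutes because $H_1=G$ and $\theta_1=1$.
\end{proof}

The isomorphism depends on the identification $t\mapsto\hat t$ and on the regular parameter, but its restriction to $\sigma=1$ does not.

\begin{corollary}\label{cor:split}
The ring $\cH_\ell$ is commutative and reduced. The rank map has a section $\Z[K,G(F)]\otimes\Lambda\to\cH_\ell$ which is a ring homomorphism.
\end{corollary}

\begin{proof}
The classical Satake isomorphism is defined over $\Z[q^{\pm1/2}]$ \cite{Gs}. Pullback along $(\phi,\sigma)\mapsto\phi$ splits the right-hand arrow of \eqref{eq:square}.
\end{proof}

The next statement gives a condition under which no correction is needed.

\begin{corollary}\label{cor:generic}
Let $\mathfrak m\subset\cH_\ell$ be a maximal ideal that contains $\ell$ and does not contain $\Delta=\det(1-q\Ad\phi)$. Then $\rk$ is an isomorphism after localization at $\mathfrak m$. On every module localized at $\mathfrak m$, the untwisted operators $T_\lambda(1)$ multiply by Shimura's rule.
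\end{corollary}

\begin{proof}
Let $I\subset\cZ_\ell$ be the ideal of functions that vanish on all $C_t$ with $t\neq1$. It annihilates the kernel of $\rk$, so it suffices to show that $I\not\subset\mathfrak m$.

For $t\neq1$, a power of $t$ of order $\ell$ is an eigenvector of $w_t^{-1}$ modulo $\ell$, with eigenvalue $q$. So $w_t$ has an eigenvalue $\zeta$ for which $1-q\zeta$ has positive valuation. It is an eigenvalue of $\Ad\phi$ throughout $\hT\theta_t$, and hence throughout $C_t$. The other eigenvalues are integral over $\cZ_\ell$. Thus $\Delta^N/\ell$ is integral over $\cZ_\ell/I$ for large $N$, and $\Delta$ is nilpotent in $\cZ_\ell/(I,\ell)$.
\end{proof}

\begin{example}
Let $G=\PGL_2$ and let $\ell$ be an odd prime dividing $q+1$. Then $R_\lambda=\Lambda$ for $\lambda\neq0$, and
\[\cH_\ell=R_0[\mathsf T]/(J\mathsf T),\]
where $J$ is the augmentation ideal and $\mathsf T$ is the adjacency operator of the tree. Its transform is $q^{1/2}\tr\phi$. For $t\neq1$, the element $s$ fixes a single vertex, so $\mathsf T$ restricts to zero. On the dual side $\phi$ inverts $\hat t$, so $\tr\phi=0$.
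\end{example}

\section{General linear groups}\label{sec:gl}

In this section $G=\GL_n$ and $\cX$ is the set of lattices in $F^n$. We work over $\Z$ and use the whole scheme $\Par$. Let $\cH^{\mathrm{tame}}$ be the quotient of $\cH$ by the kernels that vanish whenever $g$ has finite order prime to $p$. As in Section \ref{sec:fixed}, it is the sum of the Brauer character rings $\cR_\lambda$ of the groups $L_\lambda(\F_q)$. By Steinberg's theorem, $\cR_\lambda$ is the image of $\Z[X^*]^{W_\lambda}$.

\subsection{Minuscule operators}
Let $\cP_i$ be the set of monic polynomials of degree $i$ over $\F_q$ with non-zero constant term. A symmetric Laurent polynomial in $i$ variables over $\Z$ defines a function on $\cP_i$, by evaluation at the complex lifts of the roots. These functions form a ring $\cR_i$, and they span all functions over $\C$. By Green's theorem \cite[Theorem 1]{Gn}, each $f\in\cR_i$, applied to characteristic polynomials, is a virtual character of $\GL_i(\F_q)$. For $1\leq i\leq n$ define $T_i(f)\in\cH$ by
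\[T_i(f)(g;x,y)=\begin{cases}f(\text{characteristic polynomial of $g$ on $x/y$})&\text{if }\varpi x\subset y\subset x,\ \dim x/y=i,\\0&\text{otherwise.}\end{cases}\]
Let $\cC\subset\cH$ be the subring generated by the $T_i(f)$ and $T_n(1)^{-1}$.

Write $P\in\cP_n$ as $\prod_zz^{m_z}$, with $z$ irreducible of degree $d_z$. Put
\[\cD_P=\C[e_{z,j}:1\leq j\leq m_z][e_{z,m_z}^{-1}],\qquad\cD=\prod_{P\in\cP_n}\cD_P,\]
where $z$ runs over the factors of $P$, and set $e_{z,0}=1$. Define $\epsilon_i(f)\in\cD$ to have $P$-component
\[\sum_Qf(Q)\prod_ze_{z,j_z},\]
summed over the divisors $Q=\prod z^{j_z}$ of $P$ of degree $i$.

Suppose that $g$ fixes a lattice and that its characteristic polynomial reduces to $P$. By Hensel's lemma $F^n=\bigoplus_zV_z$, and every $g$-stable lattice splits accordingly. Thus $\cX^g=\prod_z\cX_z$. Let $E_{z,j}$ be the kernel on $\cX_z$ which is $1$ at $(x,y)$ if $\varpi x\subset y\subset x$ and $x/y$ has length $j$ over $\oo[g]$, and is $0$ otherwise.

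\begin{lemma}\label{lem:commute}
The kernels $E_{z,j}$ commute.
\end{lemma}

\begin{proof}
Only kernels with the same $z$ need to be considered. The value $(E_{z,i}E_{z,j})(x,x')$ vanishes unless $x'\subset x$ and $x/x'$ has length $i+j$. In that case it counts the $g$-stable lattices $y$ with
\[y_-:=\varpi x+x'\ \subset\ y\ \subset\ x\cap\varpi^{-1}x'=:y_+\]
such that $x/y$ has length $i$. We may assume that $y_-\subset y_+$. Multiplication by $\varpi$ identifies $x/y_+$ with $y_-/x'$. Call their common length $b$.

We are counting the submodules of $N=y_+/y_-$ of colength $i-b$ and length $j-b$. Now $N$ is killed by $\varpi$, so it is a module of finite length over $\F_q[X]$, with $X$ acting as $g$. Such a module is isomorphic to its linear dual. The count is therefore symmetric in $i$ and $j$.
\end{proof}

Let $\omega_i=(1^i,0^{n-i})$ and $\lambda=\sum b_i\omega_i$. A \emph{monomial of weight} $\lambda$ is a product of $b_i$ factors of the form $T_i(f)$ for each $i<n$, and of one factor $T_n(f)T_n(1)^{b_n-1}$. Its \emph{symbol} in $\cR_\lambda$ is the product of the functions $f$, where $f\in\cR_i$ is evaluated on the first $i$ coordinates.

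\begin{proposition}\label{prop:lift}
The assignment $T_i(f)\mapsto\epsilon_i(f)$ embeds $\cC$ in $\cD$, and the map $\cC\to\cH^{\mathrm{tame}}$ is an isomorphism.
\end{proposition}

\begin{proof}
The kernel $E_{z,m_z}$ is the invertible shift by $\varpi$. So by Lemma \ref{lem:commute}, $e_{z,j}\mapsto E_{z,j}$ defines a homomorphism from $\cD_P$ to kernels on $\cX^g$. It sends $\epsilon_i(f)$ to $T_i(f)(g;\cdot,\cdot)$. Hence every relation among the $\epsilon_i(f)$ holds in $\cH$.

For each $P$ we can take $g$ of finite order prime to $p$. Then $\cX_z$ is the set of lattices of rank $m_z$ over the unramified extension of $\oo$ of degree $d_z$, and the $E_{z,j}$ are the standard free generators of its Hecke algebra \cite[Chapter V]{Ma}. The homomorphism from $\cD_P$ is then injective. Hence every relation among the $T_i(f)$ in $\cH^{\mathrm{tame}}$ holds among the $\epsilon_i(f)$. This proves both injectivity statements.

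A monomial of weight $\lambda$ is supported on relative positions $\leq\lambda$ in the dominance order. Two lattices in position $\lambda$ are joined by exactly one chain with the prescribed minuscule steps. So the component of the monomial in $\cR_\lambda$ is its symbol. The symbols span a subring of $\cR_\lambda$. This subring contains the coefficients of the characteristic polynomial on the first $i$ coordinates, and the inverse of its constant term, for every $i$ at which a block of $L_\lambda$ ends. Dividing consecutive polynomials gives the same data for each block, so the symbols span $\cR_\lambda$. Surjectivity follows by induction on $\lambda$.
\end{proof}

\subsection{Traces}\label{traces}
Let $P_i\in\cR_i[X]$ be the universal polynomial. At each point its roots are permuted by the $q$-th power map. So $X\mapsto X^q$ defines an endomorphism $\psi$ of the free $\cR_i$-module $\cR_i[X]/(P_i)$. Put $\St_i=\det\psi$. Filtering by the order of vanishing at each root shows that
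\[\St\Bigl(\prod z^{j_z}\Bigr)=\prod\St(z^{j_z}),\qquad\St(z^j)=\pm q^{d_zj(j-1)/2}.\]
This is the Brauer character of the Steinberg representation, and it is a unit of $\cR_i[1/p]$. Taking $\phi=\psi^{-1}$ and $\sigma$ equal to multiplication by $X$ gives a parameter for $\GL_i$ over $\cR_i[1/p]$, in which $\sigma$ has characteristic polynomial $P_i$.

Let $V$ be the standard representation of $\hG$. A symmetric Laurent polynomial $f$ in $i$ variables, applied to the copies of $\sigma$ acting on the factors of $V^{\otimes i}$, induces an endomorphism $f(\sigma)$ of $\bigwedge^iV$. Define
\[\tau_i(f)=\tr\bigl(\phi\,f(\sigma)\mid\textstyle\bigwedge^iV\bigr)\in\cO(\Par)^{\GL_n}.\]

\begin{theorem}\label{thm:gl}
The function $\tau_i(f)$ depends only on the image of $f$ in $\cR_i$. There is a ring isomorphism
\[\cO(\Par)^{\GL_n}\xrightarrow{\sim}\cC[1/p]\simeq\cH^{\mathrm{tame}}[1/p],\qquad\tau_i(f)\mapsto T_i(\St_i\,f).\]
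\end{theorem}

\begin{proof}
The proof of Lemma \ref{lem:ss} works over $\C$. So an invariant function is determined by its values at complex points with $\sigma$ semisimple. The class of $\sigma$ is given by some $P\in\cP_n$. Write $V=\bigoplus V_z$, where $V_z$ is the sum of the eigenspaces for the roots of $z$. The element $\phi$ permutes these $d_z$ eigenspaces cyclically. The function
\[e_{z,j}=\tr\bigl(\phi\mid\textstyle\bigwedge^{jd_z}V_z\bigr)\]
is, up to sign, the $j$-th elementary symmetric function of the eigenvalues of $\phi^{d_z}$ on one of them. This identifies the invariant functions of $\phi$, for fixed $\sigma$, with $\cD_P$. We obtain an embedding of $\cO(\Par)^{\GL_n}\otimes\C$ in $\cD$.

Decompose $\bigwedge^iV$ into tensor products of exterior powers of eigenspaces. A summand is preserved by $\phi$ only if the exponent is a constant $j_z$ on the roots of each $z$. On that summand $f(\sigma)$ is the scalar $f(\prod z^{j_z})$. Therefore $\tau_i(f)\mapsto\epsilon_i(f)$.

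The automorphism $e_{z,j}\mapsto\St(z^j)e_{z,j}$ of $\cD$ sends $\epsilon_i(f)$ to $\epsilon_i(\St_if)$. Let $\cZ'$ be the $\Z[1/p]$-algebra generated by the $\tau_i(f)$ and $(\det\phi)^{-1}$. By Proposition \ref{prop:lift}, the stated formula defines an isomorphism $\cZ'\simeq\cC[1/p]$. It remains to show that $\cZ'=\cO(\Par)^{\GL_n}$. This can also be deduced from \cite[VIII.3]{FS} and \cite{Do}, but the argument of Theorem \ref{thm:main} gives it directly.

The elements $\epsilon_n(f)\epsilon_n(1)^{-1}$ span the idempotents of $\cD$ over $\C$. It follows that $\cZ'\otimes\C=\cD$, so $\cO(\Par)^{\GL_n}/\cZ'$ is torsion. Define monomials in the $\tau_i(f)$, and their symbols, as before. By the proof of Proposition \ref{prop:lift}, $\cZ'$ has a basis in which each element is a combination of monomials of a single weight $\lambda$, and the symbols of the elements of weight $\lambda$ form a basis of $\cR_\lambda[1/p]$.

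Suppose that a non-empty combination of basis elements, with coefficients prime to $\ell\neq p$, is divisible by $\ell$ in $\cO(\Par)$. Let $\lambda$ be a longest weight that occurs, for the standard form on $\Z^n$. Using the parameters of \ref{traces} on the blocks of $\hL_\lambda$, we get a point $(\phi_\lambda,\sigma_\lambda)$ over $\cR_\lambda[1/p]$. Evaluate at $(\lambda(Z)\phi_\lambda,\sigma_\lambda)$.

The function $\tau_i(f)$ has degree at most $(\omega_i,\lambda)$ in $Z$, and $\det\phi$ is a unit times $Z^{(\omega_n,\lambda)}$. So a monomial of any other weight $\lambda'$ that occurs has degree at most $(\lambda',\lambda)<(\lambda,\lambda)$. If a block ends at $i$, the top coefficient of $\tau_i(f)$ comes from the top exterior power of the first $i$ coordinates. It is $f$ times the determinant of $\phi_\lambda$ on those coordinates. The coefficient of $Z^{(\lambda,\lambda)}$ in our combination is therefore a unit times the symbol of its weight $\lambda$ part. That symbol is not divisible by $\ell$, a contradiction.
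\end{proof}

\begin{corollary}\label{cor:gl}
Sending the $i$-th minuscule double coset to $T_i(1)$ defines a ring homomorphism $\Z[K,\GL_n(F)]\to\cC\subset\cH$ that splits the rank map.
\end{corollary}

\begin{proof}
The double-coset ring is a polynomial ring on the minuscule cosets, with the last one inverted \cite[Chapter V]{Ma}. The ring $\cC$ is commutative.
\end{proof}

\section{Hecke modules for arithmetic groups}\label{sec:arith}

Let $\mathbf G$ be a connected reductive group over a number field $k$. We apply Proposition \ref{prop:descent} to $S=\mathbf G(k)$, the group $\cG$ of finite adelic points, and a compact open subgroup $K=\prod K_v$. The stabilizers $\Gamma_1,\dots,\Gamma_h$ are congruence subgroups. Call a finite place $v$ \emph{split} if $(\mathbf G(k_v),K_v)$ is of the form $(G(F),G(\oo))$. We mark the corresponding local objects with a subscript $v$. A Hecke bundle at $v$, extended by the diagonal at the other places, is a Hecke bundle for $\cG$. This gives homomorphisms $\cH_v\to\cH(\cG,K)$ whose images commute.

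\subsection{The $\gamma$-part}
Let $D$ be the quotient of the Lie group $\mathbf G(k\otimes\mathbf R)$ by a maximal compact subgroup. Kasparov's idempotent $\gamma\in KK_0^S(\C,\C)$ factors through an equivariant $C_0(D)$-algebra \cite{Ka}. It induces an idempotent of $KK_0(\cA(B),\cA(B))$, which we also call $\gamma$, and this commutes with the image of $\cH(\cG,K)$. It is the identity for $B=C_0(D)$, so in that case the $\gamma$-part is the whole $K$-theory of the arithmetic manifold.

\begin{lemma}\label{lem:factor}
Suppose that the $\Gamma_i$ are torsion-free. For $a\in I_\ell\subset\cH_v$, the product of $\gamma$ with the image of $a$ is killed by an integer prime to $\ell$.
\end{lemma}

\begin{proof}
We may assume that $a$ is a virtual representation of one stabilizer $K_\lambda$, factoring through a finite quotient $Q$. Let $N$ be the prime-to-$\ell$ part of $|Q|$. Let $b$ be the function on $Q$ which is $0$ on $\ell$-elements and $N$ elsewhere. On each elementary subgroup, $N-b$ is a multiple of the regular character of the prime-to-$\ell$ quotient. So $b$ is a virtual character by Brauer's criterion \cite[Chapter 11]{Se}. It has rank zero, and $ab=Na$.

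The class of $a$ is a composite of a pullback to the supporting orbit, tensor product with $a$, and a pushforward. Restricted to $S$, the middle map is induced from the classes $a\in KK_0^{\Gamma'}(\C,\C)$, for finitely many subgroups $\Gamma'$ of conjugates of the $\Gamma_i$. These groups act freely and properly on $D$.

Since $\gamma$ factors through a $C_0(D)$-algebra, the product $b^j\gamma$ depends only on the virtual vector bundle that $b^j$ defines on the manifold $\Gamma'\backslash D$. A virtual bundle of rank zero on a finite-dimensional manifold is nilpotent. Hence $N^ja\gamma=ab^j\gamma=0$ for large $j$.
\end{proof}

\begin{theorem}\label{thm:arith}
Let $B$ be any $S$-$C^*$-algebra, and let $v$ be a split place of residue characteristic $p$.
\begin{enumerate}
\item If $\mathbf G(k_v)=\GL_n(k_v)$, there are ring homomorphisms
\begin{align*}
\Z[K_v,\mathbf G(k_v)]\to\cC_v&\to KK_0(\cA(B),\cA(B)),\\
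\cO(\Par_v)^{\GL_n}&\to KK_0(\cA(B),\cA(B))[1/p].
\end{align*}
The first sends each minuscule double coset to its analytic Hecke operator.
\item If the $\Gamma_i$ are torsion-free and $\ell\neq p$ is very good, there are ring homomorphisms
\[\Z[K_v,\mathbf G(k_v)]\to\cO(\Par_{v,\ell})^{\hG}\to\gamma\,KK_0(\cA(B),\cA(B))\,\gamma\otimes\Lambda.\]
The second sends $\cS(T_\lambda(1))$ to the $\gamma$-part of the analytic Hecke operator of $\lambda$.
\end{enumerate}
In both cases the images for different places commute, and the homomorphisms are intertwined by the classes induced from $KK_*^S(B,B')$.
\end{theorem}

\begin{proof}
Part (1) combines Proposition \ref{prop:descent} with Theorem \ref{thm:gl} and Corollary \ref{cor:gl}. For (2), Lemma \ref{lem:factor} shows that the homomorphism from $\cH_v\otimes\Lambda$ to the $\gamma$-part factors through $\cH_{v,\ell}$. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:split}. The last assertions already hold for the rings $\cH_v$.
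\end{proof}

In particular, at places of type $\GL_n$ every group $KK_*(\cA(B),C)$ and $KK_*(C,\cA(B))$ is a module over Shimura's ring. This is the structure sought in \cite{MS2}, and it requires no inversion of primes and no form of the Baum--Connes conjecture.

\begin{remark}
In both parts, the operator assigned to a double coset differs from $[T_g]$ by operators twisted by virtual representations of rank zero. On an arithmetic manifold these define flat virtual bundles with vanishing Chern character. So by \cite[Section 2]{MS2}, the corrected operators induce the classical ones on cohomology in characteristic zero.
\end{remark}

\begin{example}
Let $\Gamma=\GL_n(\Z)$ and $B=\C$, with the full crossed product. For $f\in\cR_n$, the function $\tau_n(f)/\det\phi$ at $p$ acts by tensor product with the virtual representation $f$ of $\GL_n(\F_p)$. Let $g\in\Gamma$ have finite order prime to $p$. The characteristic function of $g$ on the cyclic group $\langle g\rangle$ induces a class in $K_0(C^*(\Gamma))\otimes\C$, which is non-zero because it is detected in finite quotients. This class is an eigenvector for all these operators, and the corresponding $\sigma$ has the same order as $g$. Thus ramified parameters occur in $K$-theory at primes where the level is hyperspecial.
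\end{example}

\end{document}
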